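\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jy}{\langle y\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}[theorem]{Step}

\begin{document}

\title[The critical dimension for elliptic systems in $\R^n$]{Classification of finite energy solutions and the critical dimension for elliptic systems in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the system $-\Delta u=u^rv^p$, $-\Delta v=u^qv^s$ in $\R^n$, which in general is not variational. We prove sharp decay estimates for finite energy solutions without sign conditions, and radial symmetry for all the positive ones. We then show that the exponents determine a critical dimension $n^*$. Positive radial solutions exist if and only if $n\ge n^*$. Positive finite energy solutions exist if and only if $n=n^*$, and they are unique up to translation and scaling. Near the Lane--Emden system, the same threshold governs all positive solutions.
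\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

The subject of this paper is the system
\begin{equation}\label{Eq1}
\left\{\begin{aligned}&-\Delta u=|v|^{p}|u|^{r-1}u&&\text{in }\R^n\\
&-\Delta v=|u|^{q}|v|^{s-1}v&&\text{in }\R^n\end{aligned}\right.
\end{equation}
where $n\ge3$ and $\pi=(p,q,r,s)$ ranges over the set $\cP$ given by
\begin{equation}\label{Eq2}
\begin{gathered}
p,q>0,\qquad r,s\ge0,\qquad p-s>-1,\qquad q-r>-1,\\
D:=pq-(r-1)(s-1)>0.
\end{gathered}
\end{equation}
The numbers $\alpha:=2(p-s+1)/D$ and $\beta:=2(q-r+1)/D$ satisfy
\begin{equation}\label{Eq3}
r\alpha+p\beta=\alpha+2\quad\text{and}\quad q\alpha+s\beta=\beta+2.
\end{equation}
Exchanging $u$ and $v$ if necessary, we assume that $p-s\ge q-r$, that is, $\alpha\ge\beta$. The scaling
\begin{equation}\label{Eq4}
(u,v)\longmapsto\big(\mu^{\alpha}u(\mu x),\mu^{\beta}v(\mu x)\big),\qquad\mu>0,
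\end{equation}
preserves \eqref{Eq1} and the norm of $L^a(\R^n)\times L^b(\R^n)$, where $a:=n/\alpha$ and $b:=n/\beta$. Following V\'etois~\cite{Vet}, we say that a distributional solution in this space has {\it finite energy}, and we study such solutions when
\begin{equation}\label{Eq5}
\max(\alpha,\beta)<n-2,\quad\text{that is,}\quad a,b>\frac{n}{n-2}\,.
\end{equation}
For positive solutions this is no restriction, since no positive superharmonic function lies in $L^\sigma(\R^n)$ with $\sigma\le n/(n-2)$. By a {\it positive solution} we mean a classical solution with $u,v>0$.

\smallskip
The Lane--Emden case $r=s=0$ is well understood. Positive radial solutions exist exactly when $\alpha+\beta\le n-2$ (Mitidieri~\cite{Mit}, Serrin and Zou~\cite{SerZou}). On the critical hyperbola $\alpha+\beta=n-2$ there is a positive finite energy solution (Lions~\cite{Lio}). Such solutions are radial (Chen, Li, and Ou~\cite{ChenLiOu}, Hang~\cite{Hang}), unique up to the symmetries (Hulshof and van der Vorst~\cite{HulVan}), and nondegenerate (Frank, Kim, and Pistoia~\cite{FraKimPis}). For their decay, see \cite{HulVan} and Lei and Li~\cite{LeiLi}. Two recent preprints deal with arbitrary positive solutions. OpenAI~\cite{OpenAI} shows that there are none when $\alpha+\beta>n-2$, which is the Lane--Emden conjecture. Guo, Hu, Peng, and Yuan~\cite{GHPY} show that they all have finite energy when $\alpha+\beta=n-2$.

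\smallskip
When $p+r=q+s$, one can often prove that $u\equiv v$ (Quittner and Souplet~\cite{QuiSou}, Montaru, Sirakov, and Souplet~\cite{MonSirSou}), and the scalar theory of Gidas and Spruck~\cite{GidSpr} and Caffarelli, Gidas, and Spruck~\cite{CafGidSpr} applies. For general exponents, neither this reduction nor an exact Pohozaev identity is available. Sufficient conditions for existence or nonexistence have been given, for example, by Reichel and Zou~\cite{ReiZou}, Bidaut-V\'eron and Giacomini~\cite{BidGia}, and Li and Villavert~\cite{LiVil}. The optimal condition is described in \cite{Vet} as unknown even for radial solutions, and we are not aware of a later answer.

\smallskip
The work closest to ours is that of V\'etois~\cite{Vet}. It establishes the bounds \eqref{Th1Eq2} below when $p,q\ge1$, under sign conditions which include $u\ge0$ if $r,s<1$. Extending results of Liu and Ma~\cite{LiuMa}, it deduces radial symmetry, but under an additional assumption at infinity when $s>0$ and $q+s<n/(n-2)$. Our first two theorems remove all these restrictions. We write $\jx:=(1+|x|^2)^{1/2}$, $0^0:=1$, and
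$$H(x):=\left\{\begin{aligned}&\jx^{2-n}&&\text{if }q+s>n/(n-2)\\&\jx^{2-n}\ln(e+|x|)^{1/(1-s)}&&\text{if }q+s=n/(n-2)\\&\jx^{-((n-2)q-2)/(1-s)}&&\text{if }q+s<n/(n-2).\end{aligned}\right.$$

\begin{theorem}\label{Th1}
Suppose that \eqref{Eq2} and \eqref{Eq5} hold. Let $(u,v)\in L^a(\R^n)\times L^b(\R^n)$ be such that $\Delta u$ and $\Delta v$ are locally integrable and
\begin{equation}\label{Th1Eq1}
|\Delta u|\le|v|^p|u|^r\quad\text{and}\quad|\Delta v|\le|u|^q|v|^s.
\end{equation}
Then $u,v\in C^1(\R^n)$ and, for some constant $C$,
\begin{equation}\label{Th1Eq2}
|u(x)|\le C\jx^{2-n}\quad\text{and}\quad|v(x)|\le CH(x)\qquad\forall x\in\R^n.
\end{equation}
If $(u,v)$ is moreover a positive solution of \eqref{Eq1}, then $|x|^{n-2}u$ and $v/H$ have positive limits $\ell_u$ and $\ell_v$ at infinity. When $q+s\le n/(n-2)$, we have $\ell_u^q\ell_v^{s-1}=c_*$, where
$$c_*:=\left\{\begin{aligned}&\frac{n-2}{1-s}&&\text{if }q+s=\frac n{n-2}\\&\frac{((n-2)q-2)(n-(n-2)(q+s))}{(1-s)^2}&&\text{if }q+s<\frac n{n-2}\,.\end{aligned}\right.$$
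\end{theorem}

\begin{theorem}\label{Th2}
Suppose that \eqref{Eq2} and \eqref{Eq5} hold. Then the two components of any positive finite energy solution of \eqref{Eq1} are radial and decreasing about a common point.
\end{theorem}

We now turn to existence and uniqueness. We define
\begin{equation}\label{Eq6}
\kappa^*:=\sup_{(u,v)}\ \inf_{t\in\R}\ \min\left\{\frac{d}{dt}\ln\frac{-u''-u'}{u^rv^p}\,,\ \frac{d}{dt}\ln\frac{-v''-v'}{u^qv^s}\right\},
\end{equation}
where the supremum runs over all bounded positive $u,v\in C^3(\R)$ with $u''+u'<0$ and $v''+v'<0$. We will see that it is positive, finite, and attained. We call
$$n^*=n^*(p,q,r,s):=2+2/\kappa^*$$
the {\it critical dimension}. Our main result is the following:

\begin{theorem}\label{Th3}
Suppose that \eqref{Eq2} holds.
\begin{enumerate}
\item[(i)] The system \eqref{Eq1} has a positive radial solution if and only if $n\ge n^*$.
\item[(ii)] Under \eqref{Eq5}, it has a positive finite energy solution if and only if $n=n^*$. This solution is then unique up to translations and the scaling \eqref{Eq4}, and every positive radial solution has finite energy.
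\item[(iii)] The function $n^*$ is continuous on $\cP$ and nonincreasing in each of $p,q,r,s$. It is strictly decreasing in each of them on the relatively open set where $\max(\alpha,\beta)<n^*-2$, which contains all exponents with $\alpha\ge\beta$ and $s<1$. Moreover,
\begin{equation}\label{Th3Eq}
\max\Big(q+s,\,1+\frac2\alpha\Big)\le\frac{n^*+2}{n^*-2}\le p+r.
\end{equation}
\end{enumerate}
\end{theorem}

For fixed $n$, the equation $n^*=n$ gives the critical hyperbola when $r=s=0$, and $p+r=(n+2)/(n-2)$ when $p+r=q+s$. In both cases it reads $\alpha+\beta=n-2$, but this formula is false in general. For instance, if $r=0$, $q=1$, $s=4$, and $p\ge9$, then \eqref{Th3Eq} gives $n^*-2\le1\le\alpha$. We do not know a closed expression for $n^*$.

\smallskip
It is natural to conjecture that $n^*$ is the threshold for all positive solutions, in the sense that the following property holds throughout $\cP$:
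\begin{equation}\label{L}\tag{L}
\text{if $n\le n^*$, then every positive solution of \eqref{Eq1} has finite energy.}
\end{equation}
By Theorem~\ref{Th3}, this means that there is no positive solution if $n<n^*$, and only one up to the symmetries if $n=n^*$. The conjecture contains the Lane--Emden conjecture, and we do not prove it in full. We prove that it is stable under changes of the exponents, including across the threshold.

\begin{theorem}\label{Th4}
For every $n\ge3$, the set of $\pi\in\cP$ for which \eqref{L} holds is relatively open in $\cP$.
\end{theorem}

\begin{corollary}\label{Cor}
For every $n\ge3$, property \eqref{L} holds in a neighborhood in $\cP$ of each of the following sets:
\begin{enumerate}
\item[(a)] $r=s=0$ and $pq>1$;
\item[(b)] $r=s\le n/(n-2)$, $p=q\ge\max(r,1)$, and $p+r>1$.
\end{enumerate}
In these neighborhoods, \eqref{Eq1} has a positive solution, radial or not, if and only if $n\ge n^*$.
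\end{corollary}

Part (a) uses the results of the preprints \cite{OpenAI,GHPY} quoted above. Nothing else in this paper depends on them.

\smallskip
We prove Theorem~\ref{Th1} in Section~\ref{Sec2}. In Section~\ref{Sec3} we prove Theorem~\ref{Th2} by the moving plane method in the integral form of \cite{ChenLiOu}, applied to quotients instead of differences. Section~\ref{Sec4} contains the proof of Theorem~\ref{Th3}. We use the logarithmic derivatives of $u$ and $v$, as in \cite{HulVan,BidGia}. The key point is that they solve an {\it order preserving} fixed point problem, which reflects the total positivity of the radial Green kernel (see Karlin~\cite{Kar}). Finite energy solutions then become standing fronts of a bistable problem. This lets us replace the Pohozaev identity by the sliding method of Berestycki and Nirenberg~\cite{BerNir}, much as it is used for nonlocal fronts by Chen~\cite{XChen}. Formula \eqref{Eq6} is an analogue of the minimax formulas for the speed of a front~\cite{Vol}. In Section~\ref{Sec5} we prove Theorem~\ref{Th4}. Its two main steps extend the nondegeneracy theorem of \cite{FraKimPis} and the local isolation theorem of \cite{GHPY}, both of which concern the Lane--Emden system with fixed exponents.

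\section{Decay estimates}\label{Sec2}

In this section we assume \eqref{Eq2} and \eqref{Eq5}. We set $m:=n-2$, $f_1:=|v|^p|u|^r$, and $f_2:=|u|^q|v|^s$, and we denote by $\Gamma$ the fundamental solution of $-\Delta$. We let $\gamma:=m$ if $q+s\ge n/m$ and $\gamma:=(qm-2)/(1-s)$ otherwise. Then
\begin{equation}\label{Alg}
\begin{gathered}
s<1\ \text{ if }q+s\le n/m,\\
p+r>n/m,\qquad\beta<\gamma\le m,\qquad rm+p\gamma>n.
\end{gathered}
\end{equation}
Indeed, $s\ge1$ gives $(q+s-1)m>q\alpha+(s-1)\beta=2$. Also $(p+r-1)\alpha\ge(r-1)\alpha+p\beta=2$. Finally, if $\gamma<m$, then $\gamma-\beta=q(m-\alpha)/(1-s)$ and $rm+p\gamma-n=D(m-\alpha)/(1-s)$. This computation is valid for real $n$.

\smallskip
We fix $(u,v)$ as in Theorem~\ref{Th1} and begin with a non-sharp estimate.

\begin{step}\label{St21}
We have $u=\Gamma*(-\Delta u)$ and $v=\Gamma*(-\Delta v)$. Both functions are bounded and $C^1$, and $|x|^\alpha u\to0$ and $|x|^\beta v\to0$ as $|x|\to\infty$.
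\end{step}

\begin{proof}[Proof of Step~\ref{St21}]
For a ball $B=B(x,R)$, we define
$$\cE=\cE(x,R):=\max\big(\|u\|_{L^a(B)}^{1/\alpha},\|v\|_{L^b(B)}^{1/\beta}\big).$$
H\"older's inequality and \eqref{Eq3} give $\|f_1\|_{L^{n/(\alpha+2)}(B)}\le\cE^{\alpha+2}$. Since $1<n/(\alpha+2)<n/2$, the Hardy--Littlewood--Sobolev inequality gives $\|\Gamma*(f_1\one_B)\|_{L^a}\le C\cE^{\alpha+2}$. The same holds with $B=\R^n$, so $u-\Gamma*(-\Delta u)$ is a harmonic function in $L^a(\R^n)$ and vanishes. The argument for $v$ is identical, here and below.

Suppose that $\cE\le1$. The function $h:=u-\Gamma*(-\one_B\Delta u)$ is harmonic in $B$ and $\|h\|_{L^a(B)}\le C\cE^\alpha$. Hence $|h|\le CR^{-\alpha}\cE^\alpha$ in $B(x,R/2)$, and for $\theta\le1/2$,
$$\|u\|_{L^a(B(x,\theta R))}\le C(\theta^\alpha+\cE^2)\,\cE^\alpha.$$
Therefore $\cE(x,\theta R)\le C\theta\,\cE(x,R)$ whenever $\cE(x,R)\le\theta^{\alpha/2}$. We fix $\tau\in(\alpha/(\alpha+2),1)$ and then $\theta$ such that $C\theta\le\theta^\tau$. If $\cE\le\theta^{\alpha/2}$, iteration yields $\cE(x,\theta^kR)\le\theta^{k\tau}\cE$ for all $k$, and so
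$$\Gamma*(f_1\one_B)(x)\le C\sum_{k\ge0}(\theta^kR)^{-\alpha}\cE(x,\theta^kR)^{\alpha+2}\le CR^{-\alpha}\cE^{\alpha+2}.$$
Thus $|u(x)|\le CR^{-\alpha}\cE^\alpha$, and likewise $|v(x)|\le CR^{-\beta}\cE^\beta$. One small fixed $R$ is admissible for all $x$, so $u$ and $v$ are bounded, and they are $C^1$ by \eqref{Th1Eq1}. The choice $R=|x|/2$ gives the decay.
\end{proof}

\begin{step}\label{St22}
For every $\eps>0$, $u=O(|x|^{\eps-m})$ and $v=O(|x|^{\eps-\gamma})$.
\end{step}

\begin{proof}[Proof of Step~\ref{St22}]
Let $N=N(R):=\sup_{|x|\ge R}|x|\max(|u|^{1/\alpha},|v|^{1/\beta})$, which tends to $0$ as $R\to\infty$. For $|x|\ge R$ we have $|\Delta u|\le N^{\alpha+2}|x|^{-\alpha-2}$, so the maximum principle gives
$$|u(x)|\le N^\alpha R^{m-\alpha}|x|^{-m}+\frac{N^{\alpha+2}}{\alpha(m-\alpha)}|x|^{-\alpha},$$
and similarly for $v$. Hence there is $K>1$ such that $N(KR)\le N(R)/2$ for large $R$, and $N$ decays like a negative power of $R$.

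Let $\alpha+\xi$ be the supremum of the $\sigma\le m$ such that $u=O(|x|^{-\sigma})$, and define $\beta+\eta$ in the same way for $v$. We have just shown that $\xi,\eta>0$. If $f$ is bounded and $f=O(|x|^{-\lambda})$ with $\lambda>2$, then $\Gamma*f=O(|x|^{-\sigma})$ for all $\sigma<\min(m,\lambda-2)$. By Step~\ref{St21} and \eqref{Eq3}, it follows that
$$\big[\alpha+\xi=m\ \text{ or }\ \xi\ge r\xi+p\eta\big]\quad\text{and}\quad\big[\beta+\eta=m\ \text{ or }\ \eta\ge q\xi+s\eta\big].$$
The two inequalities together contradict $D>0$. If $\beta+\eta=m$, then $\eta\ge\xi$, and the first inequality contradicts $p+r>1$. So $\alpha+\xi=m$. If $\beta+\eta<m$, then $s<1$ and $(1-s)(\beta+\eta)\ge qm-2$. In every case $\beta+\eta\ge\gamma$.
\end{proof}

By Step~\ref{St22} and \eqref{Alg}, there is $\eps>0$ such that
\begin{equation}\label{Src}
f_1\le C\jx^{-n-\eps},\quad\text{and}\quad f_2\le C\jx^{-n-\eps}\ \text{ if }q+s>n/m.
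\end{equation}
Consequently $|x|^mu$ has a finite limit $\ell_u$, which is a positive multiple of $\int_{\R^n}-\Delta u$. If $q+s>n/m$ the same is true of $v$, and Theorem~\ref{Th1} is proved in that case.

Suppose now that $q+s\le n/m$. The function $k:=\jx^{-qm}H^s$ equals $\jx^{-\gamma-2}$ if $\gamma<m$, and $\jx^{-n}\ln(e+|x|)^{s/(1-s)}$ if $\gamma=m$. Direct integration gives
\begin{equation}\label{Pot1}
\Gamma*k\sim H/c_*\ \text{ at infinity},\qquad\int_{|y|\le\max(1,|x|)}\Gamma(x-y)k(y)\,dy\ge cH(x).
\end{equation}
Splitting the integral at $|y|=2\jx$, we also get
\begin{equation}\label{Pot2}
\Gamma*(\jx^\eps k)\le C\jx^\eps H\quad\text{uniformly for }0\le\eps\le\gamma/2.
\end{equation}

\begin{step}\label{St23}
Every positive solution of \eqref{Eq1}, of finite energy or not, satisfies $u\ge c\jx^{-m}$ and $v\ge cH$ for some $c>0$.
\end{step}

\begin{proof}[Proof of Step~\ref{St23}]
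Since $u$ and $v$ are positive and superharmonic, we have $u\ge\Gamma*f_1\ge c\jx^{-m}$ and $v\ge\Gamma*f_2\ge c\jx^{-m}$. If $q+s\le n/m$, let $\mu_R$ be the minimum of $v/H$ on $\{|x|\le R\}$, where $R\ge1$. Then \eqref{Pot1} gives $\mu_R\ge c\mu_R^s$ with $c$ independent of $R$, and $s<1$.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{Th1}]
Let $q+s\le n/m$ and $0<\eps\le\gamma/2$. The number $K_\eps:=\sup|v|/(\jx^\eps H)$ is finite by Step~\ref{St22}. Since $f_2\le CK_\eps^s\jx^{s\eps}k$, \eqref{Pot2} gives $K_\eps\le K_{s\eps}\le CK_\eps^s$. Thus $K_\eps$ is bounded as $\eps\to0$, which proves \eqref{Th1Eq2}.

For a positive solution, the lower and upper limits $\underline\ell$ and $\overline\ell$ of $v/H$ at infinity lie in $(0,\infty)$ by Step~\ref{St23}. The part of $f_2$ in a fixed ball contributes $O(|x|^{-m})=o(H)$ to $v=\Gamma*f_2$. So \eqref{Pot1} yields $c_*\overline\ell\le\ell_u^q\overline\ell^{\,s}$ and $c_*\underline\ell\ge\ell_u^q\underline\ell^{\,s}$. Hence $\underline\ell=\overline\ell=(\ell_u^q/c_*)^{1/(1-s)}$.
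\end{proof}

\section{Symmetry results}\label{Sec3}

We first record two elementary facts, which will be used again in Section~\ref{Sec5}. If $0\le f\le C\jx^{-n-\eps}$, then for every measurable set $S$ and every $R\ge1$,
\begin{equation}\label{Small}
\sup_{\R^n}\ \jx^m\,\Gamma*(f\one_S)\le C'R^{-\eps/2}+C_R|S\cap B(0,R)|^{2/n}.
\end{equation}
Next, there is $\vartheta_0>0$ with the following property. Let $\vartheta_1\in[0,\vartheta_0]$ and $\vartheta_2\in[0,1]$, and assume that $\vartheta_2\le\vartheta_0$ if $q+s>n/m$. Then for all finite $W,Z,\eps\ge0$,
\begin{equation}\label{Ratio}
\left.\begin{aligned}W&\le\eps+\vartheta_1(rW+pZ)\\Z&\le\eps+\vartheta_2(qW+sZ)\end{aligned}\right\}\quad\Longrightarrow\quad W+Z\le C\eps.
\end{equation}
This is clear if both $\vartheta_i$ are small. Otherwise $s<1$, and we insert $Z\le(\eps+qW)/(1-s)$ into the first inequality. In both cases, $\vartheta_0$ and $C$ remain valid under small changes of $p,q,r,s$ in \eqref{Ratio}.

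\begin{proof}[Proof of Theorem~\ref{Th2}]
For $\lambda\in\R$, let $\Sigma_\lambda:=\{x_1>\lambda\}$, and write $f^\lambda(x):=f(2\lambda-x_1,x')$ for any function $f$. We define
$$S_\lambda:=\Sigma_\lambda\cap\big(\{u>u^\lambda\}\cup\{v>v^\lambda\}\big),$$
$$W:=\sup_{\Sigma_\lambda}\big(\ln(u/u^\lambda)\big)_+,\qquad Z:=\sup_{\Sigma_\lambda}\big(\ln(v/v^\lambda)\big)_+.$$
The numbers $W$ and $Z$ are finite by Theorem~\ref{Th1}. If $G_\lambda$ is the Green function of $\Sigma_\lambda$, then $0<G_\lambda(x,y)\le\Gamma(x-y)$ and
\begin{equation}\label{Refl}
u^\lambda(x)-u(x)=\int_{\Sigma_\lambda}G_\lambda(x,y)\,(f_1^\lambda-f_1)(y)\,dy\qquad\forall x\in\Sigma_\lambda,
\end{equation}
with the analogous formula for $v$. We set
$$\vartheta_1:=\sup\frac{\Gamma*(f_1\one_{S_\lambda})}{u}\le1\quad\text{and}\quad\vartheta_2:=\sup\frac{\Gamma*(f_2\one_{S_\lambda})}{v}\le1.$$
With $T:=rW+pZ$, we have $f_1^\lambda\ge e^{-T}f_1$ in $S_\lambda$ and $f_1^\lambda\ge f_1$ in $\Sigma_\lambda\setminus S_\lambda$. By \eqref{Refl} and convexity, $u^\lambda/u\ge1-\vartheta_1(1-e^{-T})\ge e^{-\vartheta_1T}$ in $\Sigma_\lambda$. Hence $W\le\vartheta_1(rW+pZ)$, and in the same way $Z\le\vartheta_2(qW+sZ)$. Combining \eqref{Src}, \eqref{Small}, and \eqref{Ratio} with $\eps=0$, we obtain:
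\begin{equation}\label{Move}
\text{if $\one_{S_{\lambda_j}}\to0$ almost everywhere, then $S_{\lambda_j}=\emptyset$ for large $j$.}
\end{equation}

In particular $S_\lambda=\emptyset$ for large $\lambda$. Since $u\to0$ at infinity, $S_\lambda\ne\emptyset$ for very negative $\lambda$. Let $\lambda_0$ be the supremum of the $\lambda$ with $S_\lambda\neq\emptyset$. By continuity $S_{\lambda_0}=\emptyset$. By \eqref{Refl} and since $p,q>0$, either $u^{\lambda_0}\equiv u$ and $v^{\lambda_0}\equiv v$, or $u^{\lambda_0}>u$ and $v^{\lambda_0}>v$ in $\Sigma_{\lambda_0}$. In the second case $\one_{S_\lambda}\to0$ almost everywhere as $\lambda\to\lambda_0$, and \eqref{Move} contradicts the definition of $\lambda_0$.

So $(u,v)$ has a hyperplane of symmetry orthogonal to any given direction. All these hyperplanes contain the barycenter of $u^{n+2}\,dx$. Thus $u$ and $v$ are radial about this point, and they are decreasing because they are strictly superharmonic.
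\end{proof}

\section{Existence and uniqueness results}\label{Sec4}

In this section we assume \eqref{Eq2} only. We let $\kappa:=2/(n-2)$ and $t:=(n-2)\ln|x|$. After multiplying $u$ and $v$ by constants, which is possible since $D\ne0$, the radial system becomes
\begin{equation}\label{ODE}
u''+u'+e^{\kappa t}u^rv^p=0,\qquad v''+v'+e^{\kappa t}u^qv^s=0.
\end{equation}
We allow $\kappa$ to be any positive number. A {\it regular solution} is a positive solution on an interval $(-\infty,T)$ which is bounded near $-\infty$. It is determined by its limits at $-\infty$, and it depends continuously on these limits and on the parameters. It is {\it entire} if $T=\infty$. Its {\it profile} is
$$P=(X,Y):=(-u'/u,-v'/v).$$
The scaling \eqref{Eq4} translates the profile. Since $D\neq0$, the profile determines the solution. With
\begin{gather*}
\sigma_1:=rX+pY-\kappa,\qquad\sigma_2:=qX+sY-\kappa,\\
z:=e^{\kappa t}u^{r-1}v^p,\qquad w:=e^{\kappa t}u^qv^{s-1},
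\end{gather*}
we have
\begin{equation}\label{Auto}
\begin{aligned}X'&=X^2-X+z,&\qquad z'&=(X-\sigma_1)z,\\Y'&=Y^2-Y+w,&w'&=(Y-\sigma_2)w.\end{aligned}
\end{equation}
We set $x_0:=\kappa\alpha/2$ and $y_0:=\kappa\beta/2$, so that $(\sigma_1,\sigma_2)=(X,Y)$ exactly when $(X,Y)=(x_0,y_0)$. Condition \eqref{Eq5} reads $x_0<1$. When it holds, we set $y_1:=\gamma/m$, that is, $y_1=1$ if $q+s-\kappa\ge1$ and $y_1=(q-\kappa)/(1-s)$ otherwise. Then \eqref{Alg} gives
\begin{equation}\label{Top}
y_1>y_0,\qquad r+py_1-\kappa>1,\qquad s<1\ \text{ or }\ q+sy_1-\kappa>1.
\end{equation}

\smallskip
We now introduce the order preserving operator. Let $T\le\infty$, and let $\sigma$ be continuous and bounded above, with $\limsup_{t\to-\infty}\sigma<1$. For $t\le T$ we define
\begin{gather*}
I_-(t):=\int_0^\infty\exp\Big(-\tau+\int_{t-\tau}^t\sigma\Big)d\tau,\quad I_+(t):=\int_0^{T-t}\exp\Big(-\int_t^{t+\tau}\sigma\Big)d\tau,\\
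\cG_T\sigma:=\frac{I_-}{I_-+I_+}\,,\qquad\cG:=\cG_\infty,
\end{gather*}
with $\cG\sigma=0$ if $I_+=\infty$. The following properties can be read off from the formulas.
\begin{itemize}
\item[(G1)] $\cG_T$ is order preserving, $\cG\le\cG_T$, and $\cG<1$. The operator $\cG$ commutes with translations, and $\cG c=\max(c,0)$ for constants $c<1$.
\item[(G2)] If $\sigma\le\tilde\sigma$ and $\cG\sigma(t_0)=\cG\tilde\sigma(t_0)>0$ for one $t_0$, then $\sigma\equiv\tilde\sigma$.
\item[(G3)] If $\sigma$ is nondecreasing, so is $\cG_T\sigma$. If also $\sigma(+\infty)>0$, then $\cG\sigma(+\infty)=\min(1,\sigma(+\infty))$.
\end{itemize}
For a pair $P=(X,Y)$, we let
$$\Phi_T(P):=\big(\cG_T(rX+pY-\kappa),\,\cG_T(qX+sY-\kappa)\big),\qquad\Phi:=\Phi_\infty.$$
These maps preserve the componentwise order.

Let $u>0$ be bounded on $(-\infty,T)$ with $u''+u'=-f<0$, and let $\sigma:=-f'/f$. The functions $e^tu'$ and $u+u'$ are decreasing. Since $u$ is bounded, $e^tu'$ and $u'$ tend to $0$ at $-\infty$. Integration gives $-u'=fI_-$ and $u+u'=c+fI_+$, where $c:=(u+u')(T)$. If $T=\infty$, then $c\ge0$ because $u>0$, and $c=0$ when $u(+\infty)=0$. Hence
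\begin{equation}\label{Link}
X=-\frac{u'}u=\frac{I_-}{I_-+I_++c/f}\,,\qquad X(-\infty)=0.
\end{equation}
This has three consequences.
\begin{itemize}
\item If the infimum in \eqref{Eq6} is at least $\kappa$ for a pair $(u,v)$, then its profile takes values in $(0,1)^2$ and satisfies $P\le\Phi(P)$. For an entire solution, this infimum equals $\kappa$.
\item If an entire solution tends to $(0,0)$ at $+\infty$, then $P=\Phi(P)$.
\item Call a regular solution {\it stopped} if $X(T)=Y(T)=1$ for some finite $T$. Its profile satisfies $P=\Phi_T(P)$. Once extended by $(1,1)$ for $t\ge T$, it satisfies $\Phi(P)\le P$.
\end{itemize}
Conversely, let $T<\infty$ and let $P=\Phi_T(P)$ with $P(-\infty)=0$. Take $u,v$ with profile $P$ and put $f:=e^{\kappa t}u^rv^p$. The function $f(I_-+I_+)$ is a bounded solution of $y''+y'=-f$ with $-y'/y=X$, so it is a multiple of $u$. The same holds for $v$. Since $D\neq0$, it follows that $P$ is the profile of a stopped solution.

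\begin{step}\label{St41}
Let $\sigma$ be continuous, bounded, and nondecreasing, with $\sigma(-\infty)<0<\sigma(+\infty)$. There is a function $\vartheta\le1$ such that
$$\cG(\sigma+\eps)\le\cG\sigma+\eps\vartheta\quad\text{for all small }\eps\ge0.$$
Moreover $\vartheta(-\infty)=0$, and $\vartheta(+\infty)=0$ if $\sigma(+\infty)>1$.
\end{step}

\begin{proof}[Proof of Step~\ref{St41}]
Let $I_\pm$ and $X:=\cG(\sigma+\eps)$ be computed with $\sigma+\eps$. Then $\partial_\eps X=X(1-X)(M_-+M_+)$, where $M_\pm$ is the mean of $\tau$ with respect to the integrand of $I_\pm$. Each of these integrands $k$ is log-concave with $k(0)=1$, so $k(\tau+\tau')\le k(\tau)k(\tau')$. Integrating in $\tau$ and $\tau'$ gives $M_\pm\le I_\pm$. The monotonicity of $\sigma$ also gives $1/I_+\ge\sigma(t)+\eps$ and $1/I_-\ge1-\sigma(t)-\eps$. Therefore
$$\partial_\eps X\le(1/I_-+1/I_+)^{-1}\le1.$$
The remaining estimates are uniform for small $\eps$. For $\tau\ge|t|+C$, both integrands satisfy $k'\le-ck$, so $M_\pm\le C(1+|t|)$. As $t\to-\infty$, $I_-$ is bounded and $I_+$ grows exponentially. If $\sigma(+\infty)>1$, then as $t\to+\infty$, $I_+$ is bounded and $I_-$ grows exponentially. In both cases $X(1-X)$ decays exponentially.
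\end{proof}

From now on we let $\nu:=(1,\nu_2)$, where $\nu_2:=2q/(1-s)$ if $s<1$ and $\nu_2:=1$ otherwise. The next step is the heart of the proof.

\begin{step}\label{St42}
Let $\underline P,\overline P:\R\to(0,1]^2$ be continuous and tend to $0$ at $-\infty$. Assume that $\underline P\le\Phi(\underline P)$, that $\Phi(\overline P)\le\overline P$, and that $\overline P$ is nondecreasing. Assume also that either
\begin{enumerate}
\item[(a)] $\overline P(t)=(1,1)$ for large $t$, or
\item[(b)] $x_0<1$ and $\overline P(+\infty)=(1,y_1)$.
\end{enumerate}
Then $\underline P$ is a translate of $\overline P$, and $\Phi(\overline P)=\overline P$. In particular, {\rm(a)} is impossible.
\end{step}

\begin{proof}[Proof of Step~\ref{St42}]
First, $\underline P\le\overline P(+\infty)$. This needs a proof only in case (b) with $y_1<1$. There, $y:=\sup\underline Y$ satisfies $0<y\le\cG(q+sy-\kappa)$, so $y\le y_1$. Since $0<\underline P\le\Phi(\underline P)$, it follows that the functions $\sigma_1,\sigma_2$ associated with $\overline P$ have positive limits at $+\infty$. So Step~\ref{St41} applies to them, and there are $L,\eps_0>0$ and $k<1$ such that
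\begin{equation}\label{Ends}
\Phi(\overline P+\eps\nu)\le\overline P+k\eps\nu\qquad\text{for }|t|\ge L\text{ and }0\le\eps\le\eps_0.
\end{equation}
Near $+\infty$, this is trivial in case (a). In case (b) it follows from \eqref{Top} and the identity $q+s\nu_2=\frac{1+s}2\nu_2$, valid for $s<1$.

Let $\eps(h)$ be the least $\eps\ge0$ such that $\underline P(\cdot-h)\le\overline P+\eps\nu$ in $\R$. This function is continuous, because $\overline P$ is uniformly continuous. It tends to $0$ as $h\to+\infty$ and is positive for very negative $h$. Suppose that
\begin{equation}\label{Mid}
\eps(h)\le\eps_0\quad\text{and}\quad\underline P(\cdot-h)\le\overline P\ \text{ in }[-L,L].
\end{equation}
Applying $\Phi$ and \eqref{Ends}, we get $\eps(h)\le k\eps(h)$, that is, $\eps(h)=0$. Since \eqref{Mid} holds for large $h$, the function $\eps$ has a smallest zero $h_0$.

If both components of $\overline P-\underline P(\cdot-h_0)$ were positive in $[-L,L]$, then \eqref{Mid} would hold for $h$ near $h_0$, which is impossible. So at some point, one component has equality throughout
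$$\underline P(\cdot-h_0)\le\Phi(\underline P(\cdot-h_0))\le\Phi(\overline P)\le\overline P.$$
By (G2) and since $p,q>0$, the other components of $\underline P(\cdot-h_0)$ and $\overline P$ coincide in $\R$. Repeating the argument with these components, we get $\underline P(\cdot-h_0)=\overline P$. Hence $\overline P=\Phi(\overline P)$, and this is less than $1$ by (G1).
\end{proof}

The following alternative is a variant of the shooting argument of Bidaut-V\'eron and Giacomini~\cite[Theorem~1.1]{BidGia}. We use the scaling to normalize $u(-\infty)=1$.

\begin{step}\label{St43}
There is a compact interval $J\subset(0,\infty)$, independent of $\kappa$ and locally independent of $\pi$, with the following property. For every $\kappa>0$, there is a regular solution with $v(-\infty)\in J$ which either is entire, or is stopped and has a nondecreasing profile.
\end{step}

\begin{proof}[Proof of Step~\ref{St43}]
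Let $T\le\infty$ be the first time at which $\max(X,Y)=1$. Up to this time, $u$ and $v$ remain positive. Since $X'=z>0$ where $X=1$, and likewise for $Y$, the time $T$ depends continuously on $v(-\infty)$ wherever it is finite. We have
$$w/z=u^{q-r+1}v^{-(p-s+1)}\quad\text{and}\quad(\ln(w/z))'=\tfrac D2(\alpha Y-\beta X).$$
Let $\theta:=\frac12\min(\alpha/\beta,\beta/\alpha)$, and suppose that $w/z<\theta$ at $-\infty$. As long as $w<\theta z$, \eqref{Auto} gives
$$(\theta X-Y)'>(\theta X+Y-1)(\theta X-Y).$$
Integrating from $-\infty$, we get $Y<\theta X$, and then $w/z$ decreases. So $Y<\theta X$ up to time $T$. Symmetrically, if $z/w<\theta$ at $-\infty$, then $X<\theta Y$ up to time $T$.

We choose $J$ so that the first situation occurs to its right and the second to its left, endpoints included. All stopped solutions then have $v(-\infty)\in J$. If no solution with $v(-\infty)\in J$ is entire, then $X(T)-Y(T)$ is continuous on $J$ and changes sign. So there is a stopped solution.

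Let $P$ be its profile. The iterates of $\Phi_T$ starting from $(0,0)$ form an increasing sequence bounded by $P$, and each of them is nondecreasing in $t$ by (G3). By dominated convergence, their limit is a nondecreasing fixed point of $\Phi_T$ which tends to $0$ at $-\infty$. It is the profile of a stopped solution.
\end{proof}

\begin{step}\label{St44}
The number $\kappa^*$ is finite, and $2\kappa^*\ge\max(q+s-1,2/\alpha)$. An entire solution exists if and only if $\kappa\le\kappa^*$, and in that case there is one with $v(-\infty)\in J$.
\end{step}

\begin{proof}[Proof of Step~\ref{St44}]
If $0<P\le\Phi(P)$, then $\kappa<p+r$ by (G1). So $\kappa^*$ is finite. For the lower bound, we test \eqref{Eq6} with $u=(1+e^{kt})^{-c_1/k}$ and $v=(1+e^{kt})^{-c_2/k}$, where $k>0$ and $c_1,c_2\in(0,1]$. With $X_0:=e^{kt}/(1+e^{kt})$, we have
$$\zeta:=\frac{-u''-u'}u=c_1X_0\big(k(1-X_0)+1-c_1X_0\big)\quad\text{and}\quad(\ln\zeta)'\ge k-2kX_0.$$
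Hence $\kappa^*\ge k$ provided $(r-1)c_1+pc_2\ge2k$ and $qc_1+(s-1)c_2\ge2k$. We take $(c_1,c_2,k)=(1,\beta/\alpha,1/\alpha)$ and, if $q+s>1$, also $(1,1,(q+s-1)/2)$.

By \eqref{Eq6}, an entire solution requires $\kappa\le\kappa^*$. If $\kappa<\kappa^*$, then \eqref{Eq6} provides a profile with $\underline P\le\Phi(\underline P)$. Step~\ref{St42}(a) then excludes the second alternative in Step~\ref{St43}, so there is an entire solution with $v(-\infty)\in J$. Now let $\kappa\nearrow\kappa^*$. Since $X,Y<1$, a subsequence of these solutions converges to a positive entire solution for $\kappa=\kappa^*$.
\end{proof}

We call an entire solution {\it fast} if $x_0<1$ and $P(+\infty)=(1,y_1)$.

\begin{step}\label{St45}
If a fast solution exists, then $\kappa=\kappa^*$, its profile is nondecreasing, and every entire solution is a rescaling of it.
\end{step}

\begin{proof}[Proof of Step~\ref{St45}]
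Let $P$ be the fast profile and let $\overline P(t):=\inf_{h\ge0}P(t+h)$, componentwise. Since $\Phi(\overline P)\le\Phi(P(\cdot+h))=P(\cdot+h)$ for all $h\ge0$, the pair $\overline P$ satisfies the assumptions of Step~\ref{St42}(b). We have $\kappa\le\kappa^*$. Let $\underline P$ be the profile of any entire solution for the parameter $\kappa^*$, and let $\Phi^*$ be the corresponding map. Then $\underline P\le\Phi^*(\underline P)\le\Phi(\underline P)$. By Step~\ref{St42}, $\underline P$ is a translate of $\overline P$ and these inequalities are equalities. So $\kappa=\kappa^*$ by (G2). In particular, $P$ itself is a translate of $\overline P$.
\end{proof}

Differentiating \eqref{Auto}, we find that $\Theta:=(X',Y')$ solves $\cL\Theta=0$, where $\cL=(\cL_1,\cL_2)$ is the cooperative operator
\begin{equation}\label{Lin}
\begin{aligned}
\cL_1(\chi,\omega)&:=-z\Big(\frac{\chi'+(1-2X)\chi}z\Big)'-z\big((r-1)\chi+p\omega\big),\\
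\cL_2(\chi,\omega)&:=-w\Big(\frac{\omega'+(1-2Y)\omega}w\Big)'-w\big(q\chi+(s-1)\omega\big).
\end{aligned}
\end{equation}
On constants, we have
\begin{equation}\label{Const}
\cL(c_1,c_2)=\big(d_1c_1-z((r-1)c_1+pc_2),\ d_2c_2-w(qc_1+(s-1)c_2)\big),
\end{equation}
with $d_1:=2X'+(1-2X)(X-\sigma_1)$ and $d_2:=2Y'+(1-2Y)(Y-\sigma_2)$. The strong maximum principle holds: if $\Psi\ge0$ and $\cL\Psi\ge0$ in an interval and one component of $\Psi$ vanishes at an interior point, then $\Psi\equiv0$. In particular, a nonconstant solution of \eqref{Auto} with $z,w>0$ and $X',Y'\ge0$ has $X',Y'>0$.

\begin{step}\label{St46}
If $\kappa=\kappa^*$ and $x_0<1$, then there is a fast solution.
\end{step}

\begin{proof}[Proof of Step~\ref{St46}]
Let $\kappa_j\searrow\kappa^*$. By Steps~\ref{St43} and~\ref{St44}, there are solutions stopped at times $T_j$, with nondecreasing profiles $(X_j,Y_j)$ and $v_j(-\infty)\in J$. Along a subsequence they converge to a regular solution for $\kappa^*$. If $T_j$ stayed bounded, this limit would be stopped, which contradicts Steps~\ref{St42}(a) and~\ref{St44}. So the limit is entire, and its profile $P$ is positive and nondecreasing. Thus $u,v\to0$ and $P=\Phi(P)$. By (G3), the limit $(x,y):=P(+\infty)$ satisfies
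$$x=\min(1,rx+py-\kappa)\quad\text{and}\quad y=\min(1,qx+sy-\kappa).$$

If $x<1=y$, then $p-s+1\le(q-r+1)x$, which contradicts $\alpha\ge\beta$. If $x=y=1$, then $y_1=1$. If $x=1>y$, then $(1-s)(y-y_0)=q(1-x_0)>0$, so $s\ne1$ and
$$0\le r+py-\kappa-1=D(1-x_0)/(1-s).$$
Hence $s<1$ and $y=y_1$. In the last two cases the solution is fast. It remains to exclude $x,y<1$, which means $(x,y)=(x_0,y_0)$.

In that case $z=X/I_-\to x_0(1-x_0)$, and similarly $w\to y_0(1-y_0)$. So the orbit converges to the only equilibrium $Q$ of \eqref{Auto} with $z,w>0$. At $Q$, \eqref{Const} gives $\cL(x_0,y_0)=-\kappa(z,w)$. Let $B$ be a small closed ball centered at $Q$. For large $j$, the operator associated with the $j$-th orbit maps $(x_0,y_0)$ to a pair of negative numbers as long as this orbit is in $B$. At such times, the positive function
$$\mu_j:=\min(X_j'/x_0,\,Y_j'/y_0)$$
has no local minimum. Indeed, at a local minimum of value $\mu$, one component of $\cL\big((X_j',Y_j')-\mu(x_0,y_0)\big)$ would be nonpositive, whereas both are positive.

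Fix $t_0$ such that the limit orbit is in the interior of $B$ for $t\ge t_0$. Let $t_j\in(t_0,T_j)$ be the first later time at which the $j$-th orbit reaches $\partial B$. Then $t_j\to\infty$. Along a subsequence, the orbits translated by $t_j$ converge in $(-\infty,0]$ to a nonconstant solution of \eqref{Auto} with $X',Y'\ge0$. By the strong maximum principle, there is $c>0$ such that $\mu_j(t_0)\ge c$ and $\mu_j(t_j-1)\ge c$ for large $j$. Since the limit orbit converges to $Q$, we have $\mu_j(t_1)<c$ for some fixed $t_1>t_0$ and all large $j$. So $\mu_j$ has a local minimum in $(t_0,t_j-1)$, a contradiction.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{Th3}]
Part (i) is Step~\ref{St44}.

For (ii), a fast solution has finite energy because $1>x_0$ and $y_1>y_0$. Conversely, a positive finite energy solution is radial by Theorem~\ref{Th2}. By Theorem~\ref{Th1}, $z\to0$ and $w\to y_1(1-y_1)$. Moreover, $f:=e^{\kappa t}u^qv^s$ is equivalent to $c\,t^ke^{-\lambda t}$ for some $c>0$ and $k\ge0$, with $\lambda:=q+sy_1-\kappa$. Hence $1-Y=v^{-1}\int_t^\infty f\sim w/\lambda$. Since $\lambda=y_1$ when $y_1<1$, this gives $Y\to y_1$. In the same way $X\to1$, so the solution is fast. Part (ii) now follows from Steps~\ref{St45} and~\ref{St46}.

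We turn to (iii). The two quantities in \eqref{Eq6} are affine in $(p,q,r,s)$, with coefficients $0$, $X$, or $Y$, which lie in $[0,1)$. So $\kappa^*$ is Lipschitz and nondecreasing in each exponent. Suppose that $\pi\le\pi'$ are distinct and have the same value of $\kappa^*$, and that $\kappa^*\max(\alpha,\beta)<2$ for both. The fast profile $P$ for $\pi$ satisfies $P\le\Phi'(P)$ and $P\neq\Phi'(P)$, where $\Phi'$ is the map for $\pi'$. This contradicts Step~\ref{St42}, applied with the fast profile for $\pi'$ as $\overline P$. The strict monotonicity follows.

Let $s<1$, and take an entire solution for $\kappa=\kappa^*$. We have $z=X/I_-\le1+\kappa$ and likewise $w\le1+\kappa$, while \eqref{Auto} gives
$$\big(\ln(z^{1-s}w^p)\big)'=D(x_0-X).$$
If $x_0\ge1$, then near $+\infty$ the function $z$ is bounded below by a positive constant and $1-X$ is integrable. This contradicts $X'=z-X(1-X)$ and $X<1$. So $x_0<1$, that is, $\alpha<n^*-2$.

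Finally, $(n^*+2)/(n^*-2)=1+2\kappa^*$, so the lower bound in \eqref{Th3Eq} is in Step~\ref{St44}. For the upper bound we may increase $q$ until $q+s=p+r$. Then a multiple of $u=v=(1+e^{\kappa t})^{-1/\kappa}$ is a fast solution for $\kappa=(p+r-1)/2$, and Step~\ref{St45} shows that this value is $\kappa^*$.
\end{proof}

\section{Solutions of arbitrary energy}\label{Sec5}

We begin with a linear result, in which only a one-sided bound is assumed.

\begin{step}\label{St51}
Let $(U,V)$ be a positive finite energy solution of \eqref{Eq1} centered at $0$, and let $F_1:=U^rV^p$ and $F_2:=U^qV^s$. Let $\delta\ge0$, and let $\phi\ge-CU$ and $\psi\ge-CV$ solve
\begin{equation}\label{LinPDE}
-\Delta\phi=F_1\Big(r\frac\phi U+p\frac\psi V-\delta\ln V\Big),\qquad-\Delta\psi=F_2\Big(q\frac\phi U+s\frac\psi V\Big)
\end{equation}
in $\R^n$. Then $\delta=0$, and $(\phi,\psi)$ is a linear combination of the pairs $(\partial_iU,\partial_iV)$ and of the scaling mode $(\alpha U+x\cdot\nabla U,\beta V+x\cdot\nabla V)$.
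\end{step}

\begin{proof}[Proof of Step~\ref{St51}]
We use the notation of Section~\ref{Sec4} for $(U,V)$. The pair $\Theta=(X',Y')$ is positive and tends to $0$ at $\pm\infty$. We claim that there is $L>0$ such that
\begin{equation}\label{Barrier}
\cL\nu>0\qquad\text{for }|t|\ge L.
\end{equation}
We use \eqref{Const}. At $-\infty$, we have $d_1,d_2\to\kappa$ and $z,w\to0$. At $+\infty$, we have $z\to0$ and $d_1\to\sigma_1(+\infty)-1>0$, and the same holds for $w$ and $d_2$ if $q+s>n/m$. Otherwise $s<1$ and $\cL_2\nu=d_2\nu_2+qw$. If $q+s<n/m$, then $d_2\to0$ and $w\to y_1(1-y_1)>0$. If $q+s=n/m$, then $\sigma_2-Y=(1-s)(1-Y)-q(1-X)$, so $d_2\ge-q(1-X)$ for large $t$. Here $1-X$ decays exponentially, while $w\ge c/t$ by Theorem~\ref{Th1}. This proves \eqref{Barrier}. It implies the following minimum principle:
\begin{itemize}
\item[(M)] if $\cL\Psi\ge0$, then $\min(\Psi_1,\Psi_2/\nu_2)$ has no negative local minimum in $\{|t|>L\}$.
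\end{itemize}

{\it The radial part.} Let $\xi$ and $\eta$ be the spherical means of $\phi/U$ and $\psi/V$, regarded as functions of $t$. They are bounded below, and
\begin{equation}\label{Rad}
\begin{aligned}\xi''+(1-2X)\xi'&=-z\big((r-1)\xi+p\eta-\delta\ln V\big),\\\eta''+(1-2Y)\eta'&=-w\big(q\xi+(s-1)\eta\big).\end{aligned}
\end{equation}
Thus $\Psi=(\chi,\omega):=(\xi',\eta')$ satisfies $\cL\Psi=(\delta zY,0)\ge0$ and $\Psi(-\infty)=0$. Adding a multiple of the scaling mode changes $(\xi,\eta)$ by a bounded pair and $\Psi$ by a multiple of $\Theta$.

Assume that $\Psi$ is not a multiple of $\Theta$. We first show that $\mu:=\min(\chi/X',\omega/Y')$ is strictly decreasing. Given $t_1$, take $L'>\max(L,-t_1)$, and let $c$ be the minimum of $\mu$ in $[-L',t_1]$. By (M), $\Psi-c\Theta\ge0$ in $(-\infty,t_1]$. If $\mu(t)=c$ for some $t<t_1$, then $\Psi=c\Theta$ in this interval by the strong maximum principle. Then $\delta=0$ and $\Psi=c\Theta$ in $\R$, contrary to our assumption. So $\mu(t)>c=\mu(t_1)$ for all $t<t_1$.

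Next, $\hat\omega:=\omega/Y'$ satisfies an equation of the form
$$-Y'\hat\omega''+\hat b\,\hat\omega'=qwX'(\chi/X'-\hat\omega).$$
So $\hat\omega$ has no local maximum where $\hat\omega>\mu$. It has none where $\hat\omega=\mu$ either, because $\mu$ is strictly decreasing. Therefore $\hat\omega$ is monotone for large $t$. We deduce that
\begin{equation}\label{Omega}
\liminf_{t\to+\infty}\omega\ge0.
\end{equation}
If $\hat\omega$ is eventually nondecreasing, this follows from $Y'\to0$. Otherwise, after adding a multiple of the scaling mode, we may assume that $\omega\le0$ for large $t$. Then near $+\infty$, $\eta$ is bounded, $\omega$ is integrable, and $\omega'\le|\omega|+C$ by \eqref{Rad}. These facts imply that $\omega\to0$.

Since $\xi$ is bounded below, there are $T_i\to\infty$ with $\liminf\chi(T_i)\ge0$. We apply (M) to $\Psi-\mu(L)\Theta$ in $[L,T_i]$ and let $i\to\infty$, using \eqref{Omega}. We obtain $\mu\ge\mu(L)$ in $[L,\infty)$, a contradiction.

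So $\Psi$ is a multiple of $\Theta$, and hence $\delta=0$. After subtracting a multiple of the scaling mode, $\xi$ and $\eta$ are constant. They then vanish, by \eqref{Rad} and $D\ne0$.

\smallskip
{\it The nonradial part.} Let $\rho:=|x|$, and let $\Psi(\rho)$ be the coefficient of $(\phi,\psi)$ along a spherical harmonic with eigenvalue $\lambda\ge n-1$. The functions $\phi+CU$ and $\psi+CV$ are nonnegative, with spherical means $CU$ and $CV$. Hence $|\Psi|\le C'(U,V)$. Also $\Psi(0)=0$.

The pair $\Psi$ solves the cooperative system obtained from \eqref{LinPDE} by replacing $-\Delta$ with $-\Delta+\lambda\rho^{-2}$. For this system, $\Theta_1:=(-\partial_\rho U,-\partial_\rho V)$ is a positive solution if $\lambda=n-1$ and a strict supersolution if $\lambda>n-1$. The pair $(U,\nu_2V)$ is a strict supersolution for small $\rho$. The pair $\rho^{1/2}(U,\nu_2V)$ is a strict supersolution for large $\rho$. Indeed,
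$$(-\Delta+\lambda\rho^{-2})(\rho^{1/2}U)\ge\rho^{1/2}\big(F_1+\rho^{-2}U\big),$$
and similarly for $V$. Moreover $\rho^2F_1/U\to0$, and either $\rho^2F_2/V\to0$ or $q+s\nu_2<\nu_2$.

Suppose that $\Psi\not\equiv0$. Changing its sign if needed, we may assume that one of its components is negative somewhere in $[1/R,R]$, where $R$ is large. Let $c>0$ be the least number such that $\Psi+c\Theta_1\ge0$ in $[1/R,R]$. Comparing with the two supersolutions as in (M), we get $\Psi+c\Theta_1\ge0$ in $(0,\infty)$. By the strong maximum principle, $\Psi=-c\Theta_1$ and $\lambda=n-1$. This corresponds to the pairs $(\partial_iU,\partial_iV)$.
\end{proof}

We now consider a sequence $\pi_j=(p_j,q_j,r_j,s_j)$ converging in $\cP$ to $\pi=(p,q,r,s)$, with $n\le n^*(\pi_j)$. We let $(u_j,v_j)$ be a positive solution of \eqref{Eq1} for the exponents $\pi_j$.

\begin{step}\label{St52}
After translations and rescalings, a subsequence of $(u_j,v_j)$ converges in $C^2_{\rm loc}(\R^n)$ to a positive solution for the exponents $\pi$.
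\end{step}

\begin{proof}[Proof of Step~\ref{St52}]
Let $M_j:=(-\Delta u_j/u_j-\Delta v_j/v_j)^{1/2}$. By the doubling lemma of Pol\'a\v{c}ik, Quittner, and Souplet~\cite[Lemma~5.1]{PolQuiSou}, there is a point $x_j$ such that $M_j\le2M_j(x_j)$ in $B(x_j,j/M_j(x_j))$. After a translation and a rescaling, $x_j=0$ and $M_j(0)=1$. By Harnack's inequality and elliptic estimates, a subsequence of $(u_j/u_j(0),v_j/v_j(0))$ converges in $C^2_{\rm loc}$ to a positive solution of
$$-\Delta u=c_1u^rv^p,\qquad-\Delta v=c_2u^qv^s,\qquad c_1,c_2\ge0,\quad c_1+c_2=1.$$
If $c_2=0$, then $v\equiv1$ and $-\Delta u=u^r$. This equation has no positive solution when $0\le r<(n+2)/(n-2)$, by \cite{GidSpr} for $r>1$ and by an elementary argument for $r\le1$. But \eqref{Th3Eq} and $n\le n^*(\pi)$ give $r<1+2/\alpha\le(n+2)/(n-2)$. So $c_2>0$. In the same way, $s<q+s\le(n+2)/(n-2)$ gives $c_1>0$. Since $D\ne0$, $u_j(0)$ and $v_j(0)$ have positive finite limits.
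\end{proof}

\begin{step}\label{St53}
Assume that $(u_j,v_j)$ converges in $C^2_{\rm loc}(\R^n)$ to a positive finite energy solution $(U,V)$. Then $(u_j,v_j)$ has finite energy for large $j$.
\end{step}

\begin{proof}[Proof of Step~\ref{St53}]
By Theorem~\ref{Th3}, $n=n^*(\pi)$. The function $U$ has a nondegenerate maximum, so after translations we may assume that $(U,V)$ is centered at $0$ and that $\nabla u_j(0)=0$. By Theorem~\ref{Th3}(iii), there are $\delta_j\ge0$, tending to $0$, such that $n=n^*(p_j+\delta_j,q_j,r_j,s_j)$. Let $(U_j,V_j)$ be the positive finite energy solution for these exponents which is centered at $0$ and satisfies $U_j(0)=u_j(0)$. By Steps~\ref{St44} and~\ref{St45}, $V_j(0)$ stays in a compact subset of $(0,\infty)$. By uniqueness, $(U_j,V_j)\to(U,V)$ in $C^2_{\rm loc}$.

We write $F_{1,j}:=-\Delta U_j$ and $F_{2,j}:=-\Delta V_j$. The profiles of $(U_j,V_j)$ are nondecreasing and converge locally. So \eqref{Top} shows that $F_{1,j}\le C\jx^{-n-\eps}$ uniformly in $j$, and the same holds for $F_{2,j}$ if $q+s>n/m$. Also $U_j,V_j\ge c\jx^{-m}$ uniformly. By \eqref{Small}, we can fix a ball $B=B(0,R)$ such that for all large $j$ the numbers
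$$\vartheta_1:=\sup\frac{\Gamma*(F_{1,j}\one_{\R^n\setminus B})}{U_j}\quad\text{and}\quad\vartheta_2:=\sup\frac{\Gamma*(F_{2,j}\one_{\R^n\setminus B})}{V_j}$$
are admissible in \eqref{Ratio}. We define
$$\eps_j:=\delta_j+\|u_j-U_j\|_{L^\infty(B)}+\|v_j-V_j\|_{L^\infty(B)},$$
which tends to $0$. If $\eps_j=0$, then $(u_j,v_j)=(U_j,V_j)$ in $\R^n$ by analyticity. So we assume, for a contradiction, that $\eps_j>0$ along a subsequence.

The numbers $W:=\sup(\ln(U_j/u_j))_+$ and $Z:=\sup(\ln(V_j/v_j))_+$ are finite by Theorem~\ref{Th1} and Step~\ref{St23}, since $H$ does not involve $p$. Let $f_{1,j}:=-\Delta u_j$. Then $u_j\ge\Gamma*f_{1,j}$, and Jensen's inequality gives
$$\ln\frac{U_j(x)}{u_j(x)}\le\frac1{U_j(x)}\int_{\R^n}\Gamma(x-y)F_{1,j}(y)\ln\frac{F_{1,j}(y)}{f_{1,j}(y)}\,dy.$$
The logarithm in the integral is at most $C\eps_j$ in $B$. It is at most $r_jW+p_jZ+C\delta_j$ everywhere, because $V_j\le C$. Hence
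$$W\le C\eps_j+\vartheta_1(r_jW+p_jZ),\quad\text{and likewise}\quad Z\le C\eps_j+\vartheta_2(q_jW+s_jZ).$$
By \eqref{Ratio}, $W+Z\le C\eps_j$. Therefore $\phi_j:=(u_j-U_j)/\eps_j$ and $\psi_j:=(v_j-V_j)/\eps_j$ satisfy
$$\phi_j\ge-CU_j\quad\text{and}\quad\psi_j\ge-CV_j\qquad\text{in }\R^n.$$

On every compact set $K$ we have $|\Delta\phi_j|+|\Delta\psi_j|\le C_K(|\phi_j|+|\psi_j|+1)$. So the positive function $h_j:=\phi_j+\psi_j+C(U_j+V_j)+1$ satisfies $|\Delta h_j|\le C_K'h_j$ in $K$. Since $h_j(0)$ is bounded, Harnack's inequality bounds $h_j$ locally, and with it $\phi_j$ and $\psi_j$. Along a subsequence, $\delta_j/\eps_j\to\delta$, and $(\phi_j,\psi_j)$ converges in $C^1_{\rm loc}$ to a pair $(\phi,\psi)$ as in Step~\ref{St51}. Moreover,
$$\phi(0)=0,\qquad\nabla\phi(0)=0,\qquad\delta+\|\phi\|_{L^\infty(B)}+\|\psi\|_{L^\infty(B)}=1.$$
By Step~\ref{St51}, the first two conditions force $\delta=0$ and $\phi=\psi=0$. This contradicts the third.
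\end{proof}

\begin{proof}[End of proof of Theorem~\ref{Th4}]
Suppose that \eqref{L} holds at $\pi$ and fails along a sequence $\pi_j\to\pi$. Then $n\le n^*(\pi_j)$, and there are positive solutions $(u_j,v_j)$ of infinite energy. By continuity $n\le n^*(\pi)$, so the limit given by Step~\ref{St52} has finite energy. This contradicts Step~\ref{St53}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
By Theorems~\ref{Th3} and~\ref{Th4}, it suffices to check \eqref{L} on the two sets. In case (a), we have $n=n^*$ on the critical hyperbola, by \cite{Lio} and Theorem~\ref{Th3}(ii). By Theorem~\ref{Th3}(iii), $n\le n^*$ then implies $\alpha+\beta\ge n-2$, and \eqref{L} follows from \cite{OpenAI,GHPY}. In case (b), every positive solution satisfies $u\equiv v$, by \cite[Theorem~2.1(i)]{MonSirSou}. By \eqref{Th3Eq}, $n\le n^*$ means $p+r\le(n+2)/(n-2)$, and \eqref{L} follows from \cite{GidSpr,CafGidSpr}.
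\end{proof}

\end{document}
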